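\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,indentfirst,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture}

\newcommand{\g}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\tilde c}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\supp}{supp}

\title{Distance-regular graphs whose smallest eigenvalue is proportional to the valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $\eps>0$ we show that a non-bipartite distance-regular graph with valency $k\geq3$, smallest eigenvalue at most $-\eps k$ and sufficiently large diameter is a folded cube or an Odd graph, has classical parameters, or has an intersection array from one of two explicit families. For $\eps=1/2$ we determine all the graphs. This settles a conjecture of Qiao and Koolen: their list omits the Hermitian forms graphs over the field of order four, and is complete once these are added.

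{\bf Keywords}: Distance-regular graphs, Smallest eigenvalue, Classical parameters, Dual polar graphs, Krein conditions

{\bf Mathematics Subject Classification}: 05E30, 05C50, 05C75
\end{abstract}

\section{Introduction}

This paper is about non-bipartite distance-regular graphs whose smallest eigenvalue $\theta_{\min}$ is at most $-\eps k$, where $k$ is the valency and $\eps>0$ is fixed. Examples are the folded cubes, the Odd graphs, the Hamming graphs over a fixed alphabet, and the dual polar graphs and Hermitian forms graphs over a fixed field. Qiao and Koolen \cite{QK18} proved that there are only finitely many such graphs of each diameter $D\geq3$. Qiao, Jing and Koolen \cite{QJK} showed that the odd girth tends to infinity as $\eps$ tends to $1$. Here we deal with large diameter, for every $\eps$. Write $[i]_x=1+x+\cdots+x^{i-1}$.

\begin{theorem}\label{thm:main1}
For every $\eps>0$ there is a number $D_0$ with the following property. If $\g$ is a non-bipartite distance-regular graph with valency $k\geq3$, diameter $D\geq D_0$ and $\theta_{\min}\leq-\eps k$, then one of the following holds:
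\begin{enumerate}[i)]
\item $\g$ is a folded $(2D+1)$-cube, an Odd graph, a Hamming graph or a Doob graph;
\item $\g$ has classical parameters $(D,b,0,\beta)$, where $b\geq2$, $2\leq\beta\leq1/\eps$ and $\beta^2$ is a power of $b$;
\item $\g$ has classical parameters $(D,b,\alpha,\beta)$ with $2\leq-b\leq1/\eps$;
\item for some integer $q\leq-2$ with $|q|^3\leq1/\eps$ we have $b_i=h_D-h_i$ $(0\leq i\leq D)$, where
\begin{align*}
&c_i=q^{i-1}[i]_q, && h_i=q[i]_q(1-q-q^{i+1}),\qquad\text{or}\\
&c_i=[i]_q^2, && h_i=-q^2[i]_q(1+[i+1]_q).
\end{align*}
\end{enumerate}
\end{theorem}

Case iv) can occur only if $\eps\leq1/8$, and we do not know whether it occurs at all. For $\eps=1/2$ we obtain a list of graphs.

\begin{theorem}\label{thm:main2}
For sufficiently large $D$, the non-bipartite distance-regular graphs with diameter $D$, valency $k$ and $\theta_{\min}\leq-k/2$ are exactly the following:
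\begin{enumerate}[i)]
\item the $(2D+1)$-gon, the folded $(2D+1)$-cube and the Odd graph $O_{D+1}$,
\item the Hamming graph $H(D,3)$,
\item the dual polar graphs $B_D(2)$ and $^2A_{2D-1}(2)$,
\item the graph of $D\times D$ Hermitian matrices over the field of order four.
\end{enumerate}
\end{theorem}

This settles the following conjecture of Qiao and Koolen.

\begin{conj}{\em \cite{QK18,QK19}}
Every non-bipartite distance-regular graph with $\theta_{\min}\leq-k/2$ and large enough diameter appears in i)--iii) of Theorem \ref{thm:main2}.
\end{conj}

The Hermitian forms graph in iv) has $k=(4^D-1)/3$ and $\theta_{\min}=-(k+1)/2$. So the conjecture fails as stated, and by Theorem \ref{thm:main2} this family is the only correction it needs. The conjecture was known for $a_1=1$ and $c_2\geq3$ \cite{KQ17,QK19}, by way of the work of Brouwer and Wilbrink \cite{BW83} on regular near polygons.

Combining Theorem \ref{thm:main1} with the finiteness theorem of \cite{QK18} and Hoffman's bound $\chi\geq1-k/\theta_{\min}$ gives the next result.

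\begin{corollary}
Fix $r\geq3$. All but finitely many non-bipartite distance-regular graphs with $k\geq3$, $D\geq3$ and chromatic number at most $r$ satisfy the conclusion of Theorem \ref{thm:main1} with $\eps=1/(r-1)$.
\end{corollary}

The main idea is that, as $D\to\infty$, the Krein conditions force the differences $c_{i+1}-c_i$ to be the moments of a probability measure $\nu$. We prove this in Section \ref{sec:mom}, after the preliminaries of Section \ref{sec:pre}. Section \ref{sec:slow} treats measures supported in $[-1,1]$. For the other measures, we show in Section \ref{sec:rigid} that the limit determines the whole intersection array, and in Section \ref{sec:class} we determine $\nu$ and prove Theorem \ref{thm:main1}. Theorem \ref{thm:main2} is derived in Section \ref{sec:half}.

\section{Preliminaries}\label{sec:pre}

Our notation, and the standard facts that we use without a reference, are those of \cite{BCN,DKT}.

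Let $\g$ be a distance-regular graph with $v$ vertices, intersection numbers $a_i,b_i,c_i$ and eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$. Put
\[
h_i=a_i+c_i=k-b_i,\qquad H_n=h_0+\cdots+h_n,\qquad \pi_i=k_i/v,
\]
where $k_i=|\g_i(x)|$. Both $c_i$ and $h_i$ are non-decreasing. For vertices $x,y$ at distance $i$ put $C(x,y)=\g(x)\cap\g_{i-1}(y)$ and $A(x,y)=\g(x)\cap\g_i(y)$. The graph has {\em classical parameters} $(D,b,\alpha,\beta)$ if $c_i=[i]_b(1+\alpha[i-1]_b)$ and $b_i=([D]_b-[i]_b)(\beta-\alpha[i]_b)$. Such a graph is $Q$-polynomial. By Delsarte's bound, a clique has at most $1-k/\theta_{\min}$ vertices.

For a function $f$ on $\{0,\ldots,D\}$ put
\[
(Lf)_i=c_if_{i-1}+a_if_i+b_if_{i+1},\qquad P=L/k.
\]
The operator $L$ is self-adjoint with respect to $\pi$. If $X_n$ is the distance of a simple random walk from its starting point after $n$ steps, then $(P^nf)_0=\mathbb E f_{X_n}$.

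The polynomials $u_i(\theta)$, of degree $i$, are defined by $u_0=1$ and $(Lu)_i=\theta u_i$ for $i<D$. If $\theta$ is an eigenvalue, the {\em standard sequence} $u=u(\theta)$ satisfies $Lu=\theta u$, and there are unit vectors $\hat x\in\mathbb R^{m(\theta)}$ with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$. Here $m(\theta)$ is the multiplicity, and
\begin{equation}\label{eq:biggs}
m(\theta)^{-1}=\sum_i\pi_iu_i(\theta)^2 .
\end{equation}
Algebraically conjugate eigenvalues have equal multiplicities. The sequence $u(\theta_1)$ is strictly decreasing \cite[Chapter 13]{G93}.

The first lemma restates the Krein conditions and the absolute bound \cite[Section 2.3]{BCN}. It holds because an entrywise product of positive semidefinite matrices is positive semidefinite, with rank at most the product of the ranks.

\begin{lemma}\label{lm:krein}
A pointwise product $f$ of standard sequences can be written as $f=\sum_jp_ju(\theta_j)$ with $p_j\geq0$ and $\sum_jp_j=1$. The sum of the $m(\theta_j)$ with $p_j>0$ is at most the product of the multiplicities of the factors. For every polynomial $F$ we have $\sum_jp_jF(\theta_j/k)=(F(P)f)_0$.
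\end{lemma}

\begin{lemma}{\em (cf.\ \cite{QJK})}\label{lm:double}
If $c_i\geq2$ and $4i\leq D$, then $c_{4i}\geq2c_i$.
\end{lemma}
\begin{proof}
By \cite{BHK}, $c_{2j}>c_j$ whenever $c_j>1$ and $2j\leq D$. So $c_n>c_{n-1}$ for some $2i<n\leq4i$. For such $n$, Koolen's inequality \cite[Proposition 7.2]{DKT} gives $c_n\geq c_i+c_{n-i}$.
\end{proof}

\begin{lemma}\label{lm:rank}
If $2R\leq D$, then the multiplicities of any $2R+1$ distinct eigenvalues have sum at least $k_R$.
\end{lemma}
\begin{proof}
The matrix $(u_{d(y,z)}(\theta))_{y,z\in\g_R(x)}$ has rank at most $m(\theta)$. As $u_0,\ldots,u_{2R}$ is a basis of the polynomials of degree at most $2R$, the identity matrix is a linear combination of the $2R+1$ matrices so obtained.
\end{proof}

\begin{lemma}\label{lm:ratio}
For $z$ in a compact subset of $\mathbb C\setminus\{0\}$ there is $\xi>0$ such that, uniformly in $z$, $i$ and $\g$,
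\[
u_{i+1}(kz)/u_i(kz)=z+O(h_i/k)\qquad\text{whenever }h_i\leq\xi k.
\]
In particular $u_{i+1}(kz)=z^{i+1}\exp O(H_i/k)$ for these $i$.
\end{lemma}
\begin{proof}
The ratios satisfy $r_0=z$ and $b_i(r_i-z)=h_iz-a_i-c_i/r_{i-1}$. Use induction on $i$.
\end{proof}

Let $u,u'$ be the standard sequences of eigenvalues $kt,kt'$, and put $V=P(uu')-tt'uu'$. For a given $i$ write $y_-=u_{i-1}-tu_i$, $y_0=u_i-tu_i$ and $y_+=u_{i+1}-tu_i$, and similarly for $u'$. Then
\begin{equation}\label{eq:V}
c_iy_-+a_iy_0+b_iy_+=0,\qquad kV_i=c_iy_-y_-'+a_iy_0y_0'+b_iy_+y_+'.
\end{equation}
Suppose that $t=t'$ is bounded away from $0$ and $\pm1$. Then $V\geq0$, and Lemma \ref{lm:ratio} gives, for suitable positive constants $\xi$ and $C$,
\begin{equation}\label{eq:Vlow}
kV_i\geq h_iu_i^2/C\qquad\text{whenever }h_{i-1}\leq\xi k.
\end{equation}

\section{Intersection numbers as moments}\label{sec:mom}

Until the end of Section \ref{sec:class}, $\g$ runs through a sequence of non-bipartite distance-regular graphs with $k\geq3$, $\theta_{\min}\leq-\eps k$ and $D\to\infty$. There are only finitely many distance-regular graphs of each valency $k\geq3$ \cite{BDKM}, so $k\to\infty$.

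To avoid passing to subsequences, we fix a non-principal ultrafilter on the index set. Limits are taken along it, and assertions about $\g$ are meant for a set of indices belonging to it. Thus bounded sequences converge, and bounded integer sequences are constant. The letter $C$ and the symbol $O$ denote constants that do not depend on the member of the sequence. To prove Theorem \ref{thm:main1}, it suffices to show that $\g$ satisfies its conclusion.

Let $S\subseteq[-1,1]$ be the set of all limits of $\theta/k$, with $\theta$ an eigenvalue of $\g$. Put $S^\circ=S\setminus\{0,1,-1\}$.

\begin{lemma}
The number $a_1$ is bounded.
\end{lemma}
\begin{proof}
Lemma \ref{lm:double} gives $c_2=o(k)$. Cliques have bounded size, so by Ramsey's theorem a local graph contains a coclique of any fixed size $N$. Then $Na_1-\binom N2c_2\leq k$, and hence $a_1=o(k)$.

Suppose $a_1\to\infty$, and take a star $K_{1,N}$ in a local graph. Deleting the star and its $o(k)$ neighbors leaves average degree $(1-o(1))a_1$, so what remains contains another such star. By interlacing, the second largest eigenvalue of the local graph is at least $\sqrt N$. But it is at most $-1-b_1/(\theta_{\min}+1)=O(1)$ by \cite[Theorem 4.4.3]{BCN}, and $N$ is arbitrary.
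\end{proof}

For an eigenvalue $kt$ we have
\begin{equation}\label{eq:u2}
u_2=t^2-(1-t)(1+(a_1+1)t)/b_1.
\end{equation}

\begin{lemma}\label{lm:interval}
If $\theta\neq k$ is an eigenvalue and $\theta/k$ tends to $1$ or to $-1$, then $S$ contains $(0,1)$ or $(-1,0)$, respectively. In particular, $S^\circ$ contains a negative number.
\end{lemma}
\begin{proof}
Let $t=\theta/k$. Then $|t|<1$, since $\g$ is not bipartite. If $t\to-1$, then $a_1=0$ by Delsarte's bound. So $0\leq u_2\leq t^2$ in both cases. Choose $N=N(\g)$ such that $t^N$ tends to a given point of the interval, and apply Lemma \ref{lm:krein} to $u^N$. With respect to $(p_j)$, the numbers $\theta_j/k$ have mean $t^N$ and second moment $(1+a_1t^N+b_1u_2^N)/k\leq t^{2N}+o(1)$. So the point lies in $S$.
\end{proof}

\begin{lemma}\label{lm:bounded}
For each fixed $n$, the numbers $c_n$ and $a_n$ are constant, say $\tc_n$ and $\ta_n$. Moreover $\ta_{n+1}\geq\ta_n$.
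\end{lemma}
\begin{proof}
Take an eigenvalue $kt$ with $\lim t\in S^\circ$. By Equation (\ref{eq:u2}), the Gram matrix of the vectors $\hat z-t\hat x$, $z\in\g(x)$, has bounded absolute row sums. So for $y\in\g_n(x)$ and $t'=t$,
\[
kV_n=\sum_{z\sim x}\langle\hat z-t\hat x,\hat y\rangle^2=O(1).
\]
By (\ref{eq:Vlow}), Lemma \ref{lm:ratio} and induction, $h_n$ is bounded. It follows that all but boundedly many $z\in\g(x)$ are at distance $n+1$ from $y$ and from every vertex of $A(y,x)$. For such $z$ we have $A(y,x)\subseteq A(y,z)$.
\end{proof}

Put $\kappa(t,t')=tt'/((1+t)(1+t'))$. The next lemma is the basic estimate.

\begin{lemma}\label{lm:moment}
Let $kt,kt'$ be eigenvalues with $\lim t,\lim t'\in S^\circ$, and let $uu'=\sum_jp_ju(\theta_j)$. Put $x_j=\theta_j/(ktt')$ and
\[
\nu_\g=\frac{k(tt')^2}{(1-t^2)(1-t'^2)}\sum_jp_j(x_j-1)^2\delta_{x_j},\qquad\gamma_n=\int[n]_x\,d\nu_\g(x).
\]
There is $\xi>0$ such that, uniformly in $n$,
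\[
\gamma_n=c_n+\kappa(t,t')a_n+O(h_nH_n/k)\qquad\text{whenever }H_n\leq\xi k.
\]
If $t=t'$, then $\gamma_n\geq h_n/C$ whenever $H_{n-1}\leq\xi k$.
\end{lemma}
\begin{proof}
Lemma \ref{lm:krein} gives $(tt')^{n+1}\sum_jp_jx_j^n(x_j-1)=\mathbb E V_{X_n}$, which vanishes for $n=0$. With $\Lambda=(1-t^2)(1-t'^2)/(tt')$ it follows that
\[
\gamma_n=k\Lambda^{-1}(tt')^{-n}\,\mathbb E V_{X_n}.
\]
Let $H_n\leq\xi k$ and $1\leq i\leq n$. Lemma \ref{lm:ratio} gives $y_-=u_i((1-t^2)/t+O(h_i/k))$ and $y_+=u_i\,O(h_i/k)$. So by (\ref{eq:V}),
\[
k\Lambda^{-1}V_i=(tt')^i\big(c_i+\kappa(t,t')a_i+O(h_iH_i/k)\big).
\]
At time $j$ the walk moves outwards with conditional probability at least $1-h_j/k$, and otherwise $j-X_j$ increases by at most $2$. Hence $X_n=n$ with probability $1-O(H_n/k)$, and
\[
\mathbb E|tt'|^{X_n-n}\leq\prod_{j<n}(1+Ch_j/k)=1+O(H_n/k).
\]
So the event $X_n<n$ contributes $O(h_nH_n/k)$ to $\gamma_n$, which proves the first assertion. For the second, keep only the event $X_n=n$ and use (\ref{eq:Vlow}).
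\end{proof}

\begin{proposition}\label{pr:nu}
The set $S$ is closed under multiplication. There are a compactly supported probability measure $\nu$ on $\mathbb R$ and a bounded function $g$ such that
\[
\tc_{n+1}-\tc_n=\int x^n\,d\nu,\qquad\ta_{n+1}-\ta_n=\int x^ng\,d\nu\qquad(n\geq0).
\]
For $t,t'\in S^\circ$, the corresponding measures $\nu_\g$ converge weakly to $(1+\kappa(t,t')g)\nu$, and $tt'x\in S$ for every $x$ in the support of this limit.
\end{proposition}
\begin{proof}
The measures $\nu_\g$ have bounded supports and bounded mass $\gamma_1$. So $\sum_jp_j(x_j-1)^2\to0$ and $tt'\in S$. The weak limit is a positive measure supported on $S/(tt')$, with moments $\tc_{n+1}-\tc_n+\kappa(t,t')(\ta_{n+1}-\ta_n)$. As $S^\circ$ contains a negative number and its powers, $\kappa$ takes both signs. A convex combination of two limits with opposite signs of $\kappa$ gives $\nu$, and a multiple of their difference gives $g\nu$.
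\end{proof}

Put $Q=\max\{|x|:x\in\supp\nu\}$. Note that $1+\kappa(t,t)g\geq\frac12$ for all $t\in S^\circ$ close enough to $0$.

\section{The case $Q\leq1$}\label{sec:slow}

In this section we assume $Q\leq1$ and show that Theorem \ref{thm:main1} i) holds.

The even moments of $\nu$ are non-increasing integers, so $\supp\nu\subseteq\{0,\pm1\}$. The first moment is a non-negative integer. Hence $\nu$ is $\delta_0$, $\delta_1$ or $\frac12(\delta_1+\delta_{-1})$. For $i\geq1$ these give, respectively,
\begin{enumerate}
\item[(T)] $\tc_i=1$ and $\ta_i=a_1$;
\item[(H)] $\tc_i=i$ and $\ta_i=ia_1$;
\item[(O)] $\tc_i=\lceil i/2\rceil$ and $\ta_{i+2}=\ta_i+a_2$.
\end{enumerate}
Fix an eigenvalue $kt$ with $\lim t\in(0,1)$. Write $u^2=\sum_jp_ju(\theta_j)$ and $t_j=\theta_j/k$. We compare $\g$ with a second array of valency $k$, whose data are marked by primes, using the same $t$.

\begin{lemma}\label{lm:compare}
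Suppose $(c_i,a_i)=(c_i',a_i')$ for $i<\ell$ but not for $i=\ell$, where $c_\ell\geq c_\ell'$, $h_\ell\geq h_\ell'$ and $h_{\ell-1}\leq h'_\ell=o(k)$. Then $\sum_jp_jF(t_j)-(F(P')u'^2)_0$ is zero if $\deg F\leq\ell$, and is at least $C^{-\ell}/k$ if $F$ is monic of degree $\ell+1$.
\end{lemma}
\begin{proof}
We have $u_i=u_i'$ for $i\leq\ell$, and the two walks have the same law up to time $\ell$. This proves the first assertion, and shows that the second difference is $\Pr(X_\ell=\ell)(V_\ell-V_\ell')$. At $i=\ell$, both $y_0$ and $y_--y_0$ are at least $C^{-\ell}$, by Lemma \ref{lm:ratio}. So (\ref{eq:V}) gives $b_\ell>0$ and
\[
kV_\ell=c_\ell(y_-^2-y_0^2)+h_\ell y_0^2+\frac{(c_\ell(y_--y_0)+h_\ell y_0)^2}{k-h_\ell}.
\]
Each term is non-decreasing in $c_\ell$ and $h_\ell$, and the first two give the required gap.
\end{proof}

\begin{lemma}
Case {\em (T)} does not occur.
\end{lemma}
\begin{proof}
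Use the infinite array with $(c_i',a_i')=(1,a_1)$ for $i\geq1$. Then $\ell\to\infty$. We have $u_i'=A\lambda^i+B\mu^i$, where $A,B=O(1)$, $\lambda=t+o(1)$ and $\mu=O(1/k)$. Put $\eta=(\lambda^{-2}+a_1+b_1\lambda^2)/k$. Then $P'-\eta$ maps $(\lambda^{2i})_i$ to a bounded function supported at $0$. In the norm $\sup_ik^{i/2}|f_i|$, the function $(P'-\eta)^2u'^2$ is therefore bounded, while $\|P'\|\leq C/\sqrt k$. So
\[
|(P'^r(P'-\eta)^2u'^2)_0|\leq C(C/\sqrt k)^r\qquad(r\geq0).
\]
For the even $r\in\{\ell-3,\ell-2\}$ the same bound holds for $\sum_jp_j(t_j-\eta)^2t_j^r$. As $|t_j|\leq1$, Lemma \ref{lm:compare} with $F(x)=(x-\eta)^2x^{\ell-1}$ gives $C^{-\ell}/k\leq C(C/\sqrt k)^{\ell-3}$, which is false.
\end{proof}

A {\em covering} is a homomorphism of graphs that is bijective on each neighborhood.

\begin{lemma}\label{lm:cover}
In case {\em (H)}, $\g$ is covered by a Hamming or Doob graph with the same $a_1$.
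\end{lemma}
\begin{proof}
Nomura \cite{N90} proved that a distance-regular graph with $c_2=2$, $c_3=3$, $a_2=2a_1$ and $a_1\neq2$ is covered by a Hamming graph with the same $a_1$. So let $a_1=2$. The local graphs are then unions of cycles.

{\em Step 1: parallel arcs} (cf.\ \cite{T85}). Let $xyzw$ be an induced quadrangle. For a function $F$ put $\partial F(v)=F(d(v,x))-F(d(v,y))+F(d(v,z))-F(d(v,w))$. Let $F_1(i)=i$ and $F_2(i)=\max(100-i,0)$. If $\partial F_1(v)\neq0$, the four distances take only two values. Hence $\partial F_1(v)\,\partial F_2(v)\leq0$, strictly if $\partial F_1(v)\ne0$ and the distances are at most $100$. The sum of these products over $v$ is a combination of finitely many $p^h_{ij}$. So it is a polynomial in $k$, and the same polynomial as for the graphs $H(n,4)$, where it vanishes. Thus $\partial F_1(v)=0$ whenever $d(v,x)\leq98$.

Each argument below takes place in a ball of radius $20$. Call two arcs {\em parallel} if the functions $f_{xy}(v)=d(v,y)-d(v,x)$ attached to them agree on that ball. We have shown that opposite arcs of an induced quadrangle are parallel. Parallel arcs with the same tail are equal. The quantity $f_{xy}(z)-f_{xy}(w)$ is symmetric in the arcs $xy$ and $zw$, and equals $2-d(y,w)$ if $x=z$. So the distance between the heads of two arcs with a common tail depends only on their parallel classes.

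Call $v,y\in\g(x)$ {\em remote} if their distance in the local graph is at least $3$. Equivalently, $v,x,y$ lie on an induced quadrangle, whose fourth vertex we call $v^y$. The {\em transport} $v\mapsto v^y$ is an isomorphism from the neighbors of $x$ remote from $y$ to the neighbors of $y$ remote from $x$. It matches the cycles at $x$ avoiding $y$ with the cycles at $y$ avoiding $x$. So the two remaining cycles have the same length $m$.

{\em Step 2: $m\leq7$.} Take a triangle $xyz$. Number the cycle at $x$ by $0,\ldots,m-1$, starting at $y$ and ending at $z$, and number the cycles at $y$ and $z$ by cyclic symmetry. Each of the transports along $xy$, $yz$, $zx$ maps $\{3,\ldots,m-3\}$ to $\{2,\ldots,m-4\}$, by $p\mapsto p-1$ or by $p\mapsto m-1-p$. Their composite is a reflection or an odd translation, so it has at most one fixed point. If $v$ is remote from both $y$ and $z$, then $yzv^zv^y$ is an induced quadrangle, so $v$ is fixed. Hence $m-6\leq1$.

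{\em Step 3: blocks.} Call a walk {\em pure} if, at each inner vertex, its predecessor and successor lie on one local cycle. Consider a pure walk of length at most $8$ from $x$ to $z$, starting in the cycle $K$ at $x$. For $v\in\g(x)\setminus K$, the arc $xv$ can be transported along the walk to an arc at $z$ outside the final cycle. This has two consequences.
\begin{enumerate}[(a)]
\item $d(z,v)=d(z,x)+1$. So $K$ contains the $3d(x,z)$ vertices of $C(x,z)\cup A(x,z)$.
\item If $z=x$, then the arc returns to itself. So the final cycle is $K$.
\end{enumerate}
If $m>3$, a pure walk reaches distance $2$, and (a) gives $m\geq6$. If $m>6$, it can be continued to distance $3$, and $m\geq9$. So $m\in\{3,6\}$.

By (a) and (b), the pure walks starting in $K$ cover a subgraph, which we call a {\em block}. It is $K_4$ if $m=3$. If $m=6$, it is locally a hexagon and has $1+6+9$ vertices, with two common neighbors for each pair of vertices. So it is the Shrikhande graph.

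{\em Step 4: the covering.} Let $\Delta$ be the Cartesian product of the blocks through one vertex. A {\em chart} is an isomorphism from a local graph of $\Delta$ to one of $\g$. It extends uniquely to isomorphisms of the blocks through the two base vertices. Move a chart along an edge of $\Delta$ by using this extension on the block containing the edge, and transport on the other cycles.

A chart returns to itself around a triangle or quadrangle inside a block, since parallel arcs with the same tail are equal. The same holds for a quadrangle spanned by edges in different blocks. Indeed, if $xy$ is not in the block $\Sigma$ through $x$, send each $z\in\Sigma$ to the head of the arc at $z$ parallel to $xy$. This is an isomorphism of blocks that agrees with transport at every vertex. Triangles and quadrangles generate the fundamental group of $\Delta$, so the charts define a covering $\Delta\to\g$.
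\end{proof}

\begin{lemma}
In case {\em (H)}, $\g$ is a Hamming graph, a Doob graph or a folded cube.
\end{lemma}
\begin{proof}
Let $\Delta$ be the cover. It has the array of $H(n,a_1+2)$, which we take as the second array. Assume that the covering is not bijective, and let $\ell$ be the first index at which the arrays differ. Then $\ell\to\infty$. Lifting a geodesic shows $c_\ell\geq c_\ell'$ and $h_\ell\geq h_\ell'$.

Suppose $\ell=o(k)$. As $kt$ is an eigenvalue of $\Delta$, it equals $k-(a_1+2)w$ for an integer $w$. In the Hamming scheme, the coefficients $p_j'$ of $u'^2$ give the law of the weight of the sum of two independent random words of weight $w$. Azuma's inequality gives $\sum_jp_j'|t_j'-t^2|^r\leq(Cr/k)^{r/2}$. Take the even $r\in\{\ell-1,\ell\}$, and apply Lemma \ref{lm:compare} to $(x-t^2)^r$ and $(x-t^2)^{\ell+1}$. We get $C^{-\ell}/k\leq8(Cr/k)^{r/2}$, so $k^{-2/r}\leq Cr/k$. This is false both for $r\leq\sqrt k$ and for $r>\sqrt k$. Hence $\ell\geq k/C$.

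Balls of radius $\ell-1$ are mapped bijectively, so a fiber $\mathcal F$ has minimum distance $d\geq2\ell-1$. Let $z$ be at distance $i<d/2$ from some $o\in\mathcal F$. The number $N_i$ of vertices of $\mathcal F$ at distance $d-i$ from $z$ is an entry of a polynomial in the adjacency matrix of $\g$, so it depends only on $i$. Double counting gives $N_ik_i'=\binom di|\mathcal F\cap\Delta_d(o)|$. Thus $N_i$ is a positive integer, and
\begin{equation}\label{eq:Ni}
N_i/N_{i+1}=(a_1+1)(n-i)/(d-i)\geq1\qquad(i+1<d/2).
\end{equation}
We now use the Johnson bound. The graph $\Delta$ has the standard sequence $1-i/\omega$, where $\omega=k/(a_1+2)$. Let $j=d-i$. Comparing $\hat z$ with the mean of the $N_i$ vectors gives
\[
(1-j/\omega)^2\leq1-d/\omega+d/(\omega N_i).
\]
So $N_i\leq8\omega/d=O(1)$ for $0<d/2-i\leq d^2/(16\omega)$. This range has unbounded length, so equality holds in (\ref{eq:Ni}) for some $i$. Therefore $a_1=0$ and $d=n$, and $\g$ is the folded $n$-cube.
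\end{proof}

Results related to the last two steps of the next proof are in \cite{H99} and \cite{K92}.

\begin{lemma}
In case {\em (O)}, $\g$ is an Odd graph.
\end{lemma}
\begin{proof}
We have $c_2=1$, $c_3=c_4=2$, $a_3=a_1+a_2$ and $a_4=2a_2$. Each edge lies in a unique maximal clique, called a {\em line}.

{\em Step 1: $a_2=a_1$.} For a geodesic $xpy$, let $\Pi(x,y)$ be the set of the $a_2-a_1$ vertices of $A(x,y)$ not adjacent to $p$. Each geodesic $x_0x_1x_2x_3$ forms a hexagon $x_0\cdots x_5$ with the second geodesic joining its ends. Given $x_1,x_2,x_3$, at most $h_2^2$ choices of $x_0$ give $d(x_1,x_4)<3$. So rotation of the hexagon is an injection defined on {\em almost all} geodesics of length $3$, that is, on a proportion $1-o(1)$. A property of almost all geodesics therefore holds all the way round almost all hexagons.

In particular, for almost all hexagons, opposite vertices are at distance $3$, $x_1$ has no neighbor in $A(x_0,x_4)$, and $x_5$ has none in $A(x_0,x_2)$. These two sets then lie in $A(x_0,x_3)$, so they share at least $2a_2-a_3=a_2-a_1$ vertices. Hence
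\begin{equation}\label{eq:Pi}
\Pi(x_0,x_2)=\Pi(x_0,x_4),
\end{equation}
and likewise for the rotations.

Suppose $a_2>a_1$. Choose at random a geodesic $ypz$, a vertex $r\in\Pi(z,y)$ and a vertex $p'\sim z$. Let $q$ be the common neighbor of $r$ and $y$. The map $(y,p,z,r)\mapsto(q,r,z,p)$ is an involution. So with probability $1-o(1)$, both $ypzp'$ and $qrzp'$ are geodesics whose hexagons satisfy (\ref{eq:Pi}). Let $w$ follow $p'$ on the first hexagon. As $q\in\Pi(y,z)=\Pi(y,w)$, we have $d(q,w)=2$, so $w$ follows $p'$ on the second hexagon too. Thus $\Pi(z,y)=\Pi(z,w)=\Pi(z,q)$. But $p$ lies in the last set and not in the first.

{\em Step 2: $a_1=0$.} Suppose $a_1>0$. As $a_i=c_ia_1$ for $i\leq4$, induction on the distance shows that each line within distance $4$ of a vertex has a unique point nearest to it. In particular, a path of length $3$ whose consecutive edges lie on different lines is a geodesic.

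Fix $x_0,v$ at distance $4$, with $C(v,x_0)=\{y,w\}$, and let $M_1,M_2$ be the lines through $y$ that meet $C(y,x_0)$. Let $\mathcal X$ be the set of $x\in\g_4(v)\cap\g_3(y)\cap\g_3(w)$ that are at distance $2$ from a point $p_1(x)\in M_1$ and a point $p_2(x)\in M_2$. For $x\in\mathcal X$ we have $C(x,y)=C(x,v)=C(x,w)=\{z_1,z_2\}$, with $z_i\sim p_i$. As $p_iyvw$ is a geodesic, $C(p_i,w)=\{y,z_i\}$. So $z_i$ is determined by $p_i$.

Let $x'$ be a third point of the line $xz_1$. Then $p_2z_2xx'$ is a geodesic, so $p_2$ and $y$ are both at distance $3$ from $x'$. Hence $x'\in\mathcal X$, $p_1(x')=p_1(x)$ and $p_2(x')\neq p_2(x)$. So $p_2$ maps this line minus $z_1$ bijectively onto $M_2\setminus\{y\}$.

Now let $\bar x\in\mathcal X$ be a third point of the line $xz_2$, and choose $\bar x'$ on the line $\bar xz_1(\bar x)$ with $p_2(\bar x')=p_2(x')$. Then $z_2(x')$ is a common neighbor of $x'$ and $\bar x'$. But $x'x\bar x\bar x'$ is a geodesic, a contradiction.

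{\em Step 3.} Now all $\ta_i$ vanish, so the bipartite double $B$ of $\g$ has $c_2=1$ and $c_3=c_4=2$. We work in $B$. Take a geodesic $xpy$ and two more neighbors $p',p''$ of $x$. There are unique geodesics $p'y'w'y$ and $p''y''w''y$ avoiding $x$. If $d(y',y'')=4$, then $C(y'',y')=\{p'',w''\}=C(y'',p')$. This gives $w''\in C(y,p')=\{p,w'\}$, which is impossible. So $d(y',y'')=2$.

It follows that a halved graph of $B$ is locally a $k\times(k-1)$ grid, and that its vertices at distance two have four common neighbors. As the grid is not square, such a graph is the Johnson graph $J(2k-1,k-1)$ \cite[Theorem 9.1.3]{BCN}. So $B$ is the inclusion graph on the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set.

Thus $\g$ is obtained by identifying each $x$ with the complement of $\sigma x$, where $\sigma$ is a permutation with $\sigma^2=1$. For $|x|=k-1$, the shortest odd closed walk at $x$ has length $2|x\cap\sigma x|+1$, and this does not depend on $x$. As $\sigma$ fixes some $(k-1)$-set, it fixes all of them. So $\sigma=1$ and $\g$ is an Odd graph.
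\end{proof}

\section{Rigidity of the intersection array}\label{sec:rigid}

In this section and the next we assume $Q>1$. The last step of the following proof adapts the multiplicity estimate of \cite{QK18}.

\begin{lemma}\label{lm:poly}
We have $D=O(\log k)$. If $\lim\theta/k\neq0$, then $m(\theta)\leq k^{O(1)}$, and every fixed power of $u(\theta)$ is a combination of boundedly many standard sequences.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lm:moment} with $t=t'$ close to $0$. For some $R>1$ we have $\nu_\g\{|x|\geq R\}\geq1/C$. Let $\xi>0$ be small; the constants $C$ in this paragraph do not depend on $\xi$. Let $N$ be least with $H_N>\xi k$, and let $n$ be the largest even integer with $n\leq N-2$. The $n$th moment $d_n=\gamma_{n+1}-\gamma_n$ of $\nu_\g$ satisfies $R^n/C\leq d_n\leq Ck$, so $N=O(\log k)$. As $\nu_\g$ has bounded support and mass,
\[
\xi k<H_N\leq C\sum_{i\leq N}\gamma_i\leq C\int\max(|x|,R)^n\,d\nu_\g\leq Cd_n.
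\]
The $n$th moment belonging to a pair with $\kappa<0$ is non-negative. So for some $\kappa_+>0>\kappa_-$, bounded and bounded away from zero,
\begin{align*}
c_{n+1}-c_n+\kappa_+(a_{n+1}-a_n)&\geq\xi k/C-C\xi^2k,\\
c_{n+1}-c_n+\kappa_-(a_{n+1}-a_n)&\geq-C\xi^2k.
\end{align*}
For small $\xi$, a convex combination gives $c_{N-1}\geq\xi k/C$. Now Lemma \ref{lm:double} gives $D=O(\log k)$.

Given $\theta$, fix $\xi$ so small that Lemma \ref{lm:ratio} also applies. Then $|u_{N-1}(\theta)|\geq C^{-D}$. The $k_i$ are non-decreasing up to $i=N-1$, and $k_{i+1}\leq Ck_i$ afterwards. So $\pi_{N-1}\geq C^{-D}$, and (\ref{eq:biggs}) gives $m(\theta)\leq C^D=k^{O(1)}$. For each fixed $r$, the number $k_r$ has order $k^r$. So the last assertion follows from Lemmas \ref{lm:krein} and \ref{lm:rank}.
\end{proof}

\begin{proposition}\label{pr:rigid}
We have $c_i=\tc_i$ and $a_i=\ta_i$ for all $i\leq D$. In particular $k=\tc_D+\ta_D$.
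\end{proposition}
\begin{proof}
Let $u=u(\theta_1)$. Since $\lim\theta_1/k>0$, Lemma \ref{lm:poly} gives a constant $M$ and eigenvalues $\vartheta_1,\ldots,\vartheta_M$ with $u^s=\sum_jp_{sj}u(\vartheta_j)$ for $0\leq s\leq3$. Put $\tb_i=k-\tc_i-\ta_i$, and define $\tu_i(\theta)$ by the recurrence with coefficients $\tc_i,\ta_i,\tb_i$. It is a polynomial in $k$ and $\theta$ divided by $\tb_0\cdots\tb_{i-1}$. For $i\geq1$ let $(R_i)$ be the condition
\[
\operatorname{rank}\begin{pmatrix}N_0&N_1&N_2\\N_1&N_2&N_3\end{pmatrix}\leq1,\qquad
N_s=\sum_jp_{sj}\big((\vartheta_j-\ta_i)\tu_i(\vartheta_j)-\tc_i\tu_{i-1}(\vartheta_j)\big).
\]
After clearing denominators, $(R_i)$ is a system of polynomial equations in $k$, $\vartheta_j$, $p_{sj}$, with coefficients independent of $\g$. For each fixed $i$ it holds, because then $N_s=b_iu_{i+1}^s$. By Hilbert's basis theorem, finitely many of these systems imply all the others. So $\g$ satisfies all the $(R_i)$ simultaneously.

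Suppose that $\tu_i$ is defined, and that $\tu_i=u_n$ and $\tu_{i-1}=u_l$ at all eigenvalues, where $|l-n|\leq1$. Then the $N_s$ are the moments of the signed measure
\[
c_n\delta_{u_{n-1}}+a_n\delta_{u_n}+b_n\delta_{u_{n+1}}-\tc_i\delta_{u_l}-\ta_i\delta_{u_n}.
\]
Since $u$ is strictly decreasing, the nodes $u_{n-1},u_n,u_{n+1}$ (the last being absent if $n=D$) are distinct. So $(R_i)$ says that at most one node has non-zero weight.

Take $n=i<D$ and $l=i-1$. The weight $b_i$ is non-zero, so $c_i=\tc_i$ and $a_i=\ta_i$. By induction this holds for all $i<D$.

For $i=D$, at most one of $c_D-\tc_D$ and $a_D-\ta_D$ is non-zero. Suppose that one is. Then it equals $\tb_D$, and $\tu_{D+1}$ agrees with $u_{D-1}$ or with $u_D$ at all eigenvalues. Now, whenever $n\geq1$ and $l\geq n$ above, the weight $c_n$ is the only non-zero one, so $\tb_i=c_n$ and $\tu_{i+1}=u_{n-1}$. By induction $\tb_{2D-1}>0$. Hence $\tc_{2D-1}<k\leq C\tc_{D-1}$, the last inequality coming from the proof of Lemma \ref{lm:poly}. This contradicts $\tc_n^{1/n}\to Q>1$.
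\end{proof}

\section{Determination of the measure}\label{sec:class}

We now study the last columns of the intersection array. Put $S^*=S\setminus\{0\}$, and let $G$ be the multiplicative group generated by $S^*$. Write $w_x=\nu\{x\}$ and $g_x=g(x)$.

\begin{lemma}\label{lm:group}
The set $S^*$ is discrete, $-1\notin S$ and $\lim\theta_1/k<1$. Also $w_Q>0$, $\supp\nu\subseteq G\cup\{0\}$, and $G$ is $\langle Q,-1\rangle$ or $\langle-\sqrt Q\rangle$.
\end{lemma}
\begin{proof}
The ratios of consecutive even moments of $\nu$ increase to $Q^2$, and both $c_n$ and $h_n$ have the order of $\int|x|^nd\nu$. So $h_{D-n}=O(kR^{-n})$ for each $1<R<Q$. The matrix $P$ is similar to the symmetric tridiagonal matrix $J$ with entries $a_i/k$ and $\sqrt{b_{i-1}c_i}/k$. Apart from a summand of rank at most $n+1$, it has norm $O(R^{-n/2})$. Hence
\begin{equation}\label{eq:count}
|\{t\in S:|t|\geq\eta\}|\leq(2+o(1))\log_Q(1/\eta)\qquad(\eta\to0).
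\end{equation}
Together with Lemma \ref{lm:interval}, this proves the first sentence.

For small $t\in S^\circ$ we have $t^2\supp\nu\subseteq S$. So the non-zero points of $\supp\nu$ are isolated and lie in $G$. The odd moments are non-negative, so $w_Q>0$.

By (\ref{eq:count}), the elements $t^2$ and $t^2Q$ of $S$ are multiplicatively dependent. So $Q^{-r}\in S$ for some $r\geq1$. Every finite subset of $G$ can be multiplied into $S$ by an element of $S^*$. If $x_1,x_2,x_3\in G$ lay in different cosets of $\langle Q\rangle$, then for some $t$ the set $S$ would contain all $tx_iQ^{-j}$ with $0\le j<r$, and hence with $j\geq0$. This contradicts (\ref{eq:count}). So $\langle Q\rangle$ has index at most two in $G$. Finally, $G$ contains a negative number.
\end{proof}

For $i\in\mathbb Z$ put $\hat c_i=\lim\tc_{D+i}/k$, $\hat a_i=\lim\ta_{D+i}/k$, $\hat h_i=\hat a_i+\hat c_i$ and $\hat b_i=1-\hat h_i$. The first three sequences are non-decreasing, and have the form
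\[
\hat c_i=\gamma_iQ^i,\qquad\hat a_i=\alpha_iQ^i,\qquad\hat h_i=\eta_iQ^i,
\]
where, for the rest of the paper, $\gamma_i>0$, $\alpha_i\geq0$ and $\eta_i=\gamma_i+\alpha_i$ denote numbers depending only on the parity of $i$. We have $\hat b_0=0$, $\hat b_{-1}\geq0$, and $\hat b_i>0$ for $i\leq-2$. Also $\hat a\neq0$, since otherwise the Rayleigh quotient of $((-1)^i)_i$ would give $-1\in S$.

Let $\hat L$ be the operator with coefficients $\hat c_i,\hat a_i,\hat b_i$, and let $e_z$ be the function $i\mapsto z^i$. For $x\neq1$ put
\[
\rho_x(z)=w_x(g_x+1+1/z)/(x-1),
\]
which is zero if $x$ is not an atom. With $\lambda_x=\lim x^D/k\neq0$ for $x=\pm Q$, we have
\begin{equation}\label{eq:Lhat}
\hat Le_z=ze_z+(1-z)\sum_{x=\pm Q}\lambda_x\rho_x(z)e_{zx}.
\end{equation}
For complex $z\neq0$, Equation (\ref{eq:Lhat}) determines a formal solution of $\hat L\phi=z\phi$ of the form
\[
\phi_z=e_z+\sum_{n\geq1}\big(f_ne_{zQ^n}+f_n'e_{-zQ^n}\big),
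\]
with $|f_n|,|f_n'|\leq C^n$ locally uniformly in $z$. The series converges for $i\ll0$. The recurrence extends it to all $i\leq-1$, analytically in $z$. We claim that, locally uniformly in $z$,
\begin{equation}\label{eq:conv}
z^{-D}u_{D+i}(kz)\to\phi_z(i)\qquad(i\leq-1).
\end{equation}
Indeed, by Lemma \ref{lm:ratio} the limit is a solution $\psi$ with $\psi_i=z^i(1+O(Q^i))$. The sequence $W_i=\phi_z(i)\psi_{i+1}-\phi_z(i+1)\psi_i$ satisfies $\hat c_iW_{i-1}=\hat b_iW_i$. It would grow faster than exponentially as $i\to-\infty$ unless it were zero. So $\psi=\phi_z$.

If instead $\theta/k\to0$, then for each $0<\eta<1$,
\begin{equation}\label{eq:small}
u_i(\theta)=O(\eta^i)\qquad(i\leq D-1).
\end{equation}
This follows by induction while $h_i\leq\eta^2k/4$, after which only boundedly many steps remain. If $\hat b_{-1}>0$, then (\ref{eq:conv}) and (\ref{eq:small}) hold for $u_D$ as well.

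\begin{lemma}\label{lm:finite}
For $t\in S^*$, the series $\phi_t$ is finite. It involves only $e_1$ and functions $e_z$ with $|z|<1$.
\end{lemma}
\begin{proof}
Let $\theta/k\to t$. By Lemma \ref{lm:poly}, $u(\theta)^3$ is a convex combination of boundedly many $u(\theta_j)$. Multiply by $(k/\theta)^{3D}$ and evaluate at $D+i$. By (\ref{eq:small}), the terms with $\theta_j/k\to0$ disappear in the limit. By (\ref{eq:conv}) and divided differences, the span of the other terms converges to a span of functions $\partial_z^l\phi_z|_{z=s}$ with $s\in S^*$. So $\phi_t^3$ lies in this span. No derivative occurs: for the largest $l>0$, and then the smallest $|s|$, the term $i^ls^i$ could not cancel. Hence
\begin{equation}\label{eq:cube}
\phi_t^3\in\operatorname{span}\{\phi_s:s\in S^*\}.
\end{equation}

By Lemma \ref{lm:group}, $\phi_s(i)=\Phi_{i\bmod2}(Q^{i/2})$ for two convergent Laurent series $\Phi_0,\Phi_1$. They satisfy
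\[
(1-\eta_r\zeta^2)\Phi_{r+1}(\sqrt Q\,\zeta)=(s-\alpha_r\zeta^2)\Phi_r(\zeta)-\gamma_r\zeta^2\Phi_{r+1}(\zeta/\sqrt Q).
\]
This continues them meromorphically to $\mathbb C\setminus\{0\}$. Along a chain $(r+j,Q^{j/2}\zeta)$ the factor on the left vanishes at most twice, so all poles have order at most two. By (\ref{eq:cube}), the functions belonging to $\phi_t$ therefore have no poles. For large $|\zeta|$ the recurrence, divided by $1-\eta_r\zeta^2$, has bounded coefficients. So these functions grow polynomially, and are Laurent polynomials.

Let $z$ be the largest absolute value of an exponent in $\phi_t$. The corresponding part of $\phi_t$ is $v_iz^i$ with $v\neq0$ of period two, and $\alpha_rv_r+(\gamma_r/z-\eta_rz)v_{r+1}=0$. Hence
\[
(\gamma_0-\eta_0z^2)(\gamma_1-\eta_1z^2)=\alpha_0\alpha_1z^2.
\]
The roots are $z^2=1$ and $z^2=\gamma_0\gamma_1/(\eta_0\eta_1)\leq1$. If $z=1$, then $v_0=v_1$, because $\hat a\neq0$.
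\end{proof}

\begin{lemma}\label{lm:top}
We have $\theta_1/k\to1/Q$, $\rho_{-Q}(1/Q)=0$ and $\hat b_{-1}>0$. If $w_{-Q}>0$, then $-1/Q\in S$. If $-1/Q\in S$, then $g_Q=Q-1$.
\end{lemma}
\begin{proof}
Let $t=\lim\theta_1/k$, and let $i_0\in\{-1,0\}$ be the first zero of $\hat b$. For $i<i_0$ the differences $y_i=\phi_t(i)-\phi_t(i+1)$ are non-negative, and they are positive for $i\ll0$. They satisfy $Ty=ty$, where
\[
(Ty)_i=\hat c_iy_{i-1}+(\hat h_i-\hat c_{i+1})y_i+\hat b_{i+1}y_{i+1}.
\]
The operator $T$ is symmetric for positive weights that decay faster than exponentially. Pairing with $(1/\hat c_{i+1})_i$ shows that $t$ is a weighted mean of the numbers
\[
\hat h_i+\hat b_{i+1}\hat c_{i+1}/\hat c_{i+2}\geq Q^{-2}(\hat h_{i+1}+\hat b_{i+1})=Q^{-2}.
\]
The inequality is strict for infinitely many $i$, as $\hat c_{i+1}/\hat c_{i+2}\geq1/Q$ for one parity. So $Q^{-2}<t<1$, and Lemma \ref{lm:group} gives $t=1/Q$.

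By Lemma \ref{lm:finite}, $\phi_{1/Q}-e_{1/Q}$ is constant. So (\ref{eq:Lhat}) gives $\rho_{-Q}(1/Q)=0$. In the same way, $-1/Q\in S$ gives $\rho_Q(-1/Q)=0$, that is, $g_Q=Q-1$.

Since $\kappa(1/Q,1/Q)=(Q+1)^{-2}$, Proposition \ref{pr:nu} shows that for $x\ne1$,
\begin{equation}\label{eq:atom}
w_x>0\text{ and }\rho_x(1/Q)=0\quad\Longrightarrow\quad g_x=-Q-1\text{ and }x/Q^2\in S.
\end{equation}
So $w_{-Q}>0$ implies $-1/Q\in S$. In that case $\ta_{n+1}\geq\ta_n$ gives $w_Q(Q-1)\geq w_{-Q}(Q+1)$. So always $w_Q>w_{-Q}$, and $\hat b_{-1}\geq\hat c_0-\hat c_{-1}>0$.
\end{proof}

It follows that $\hat\pi_i=\lim\pi_{D+i}$ is a positive probability distribution on $i\leq0$, and that $\pi_{D+i}$ decays faster than exponentially, uniformly in $\g$. The matrices $J$ converge in norm to the symmetrization of $\hat L$ on $\ell^2(\hat\pi)$, which is a compact Jacobi operator with simple eigenvalues. So $S^*$ is the set of its non-zero eigenvalues, the eigenvectors are the $\phi_t$, and each $t\in S^*$ is the limit of exactly one $\theta/k$. By (\ref{eq:biggs}), (\ref{eq:conv}) and (\ref{eq:small}),
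\begin{equation}\label{eq:mult}
m(\theta)=\frac{1+o(1)}{\|\phi_t\|^2}\Big(\frac k\theta\Big)^{2D}\ \text{ if }\ \frac\theta k\to t\neq0,\qquad m(\theta)^{1/D}\to\infty\ \text{ if }\ \frac\theta k\to0.
\end{equation}

\begin{lemma}\label{lm:atoms}
Either $\supp\nu\subseteq\{Q,-Q,-1\}$, or $\supp\nu=\{q^2,q\}$ for an integer $q\leq-2$. The number $Q^2$ is an integer, and so is $Q$ if $w_{-Q}=0$.
\end{lemma}
\begin{proof}
Let $x\in\supp\nu$, and apply Lemma \ref{lm:moment} with $t=t'$ small. Some $x_j$ with $p_j>0$ tends to $x$. As $m(\theta_j)\leq m(kt)^2$, Equation (\ref{eq:mult}) gives $|x|\geq1$.

Exactly one $x_j$ tends to $1$, and the other $p_j$ have sum $O(1/k)$. Since $\sum_jp_j(x_j-1)=0$, this $x_j$ is $1+O(1/k)$, and its mass in $\nu_\g$ tends to zero. So $w_1=0$.

By Lemma \ref{lm:group}, the support lies in $\{Q,-Q,-1\}$ or in $\{Q,-\sqrt Q\}$. The moments are integers, so $\prod_{x\in\supp\nu}(X-x)\in\mathbb Z[X]$ by Fatou's lemma on integer recurrence sequences. The assertions follow; note that $q$ is rational when $q^2+q$ and $q^3$ are.
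\end{proof}

By Proposition \ref{pr:rigid}, we now have on $\{0,\ldots,D\}$ the exact formula
\begin{equation}\label{eq:L}
Le_z=kze_z+(1-z)\sum_x\rho_x(z)(e_{zx}-e_z).
\end{equation}
Put $\mu(z)=\sum_i\pi_iz^i$. Averaging (\ref{eq:L}) gives
\begin{equation}\label{eq:mu}
k\mu(z)=\sum_x\rho_x(z)\big(\mu(zx)-\mu(z)\big)\qquad(z\neq1).
\end{equation}
If $\rho_x(1/Q)=0$ for all $x\neq Q$, then $u(\theta_1)$ is proportional to $e_{1/Q}-\mu(1/Q)$, and
\begin{equation}\label{eq:m1}
m(\theta_1)=\frac{(1-\mu(1/Q))^2}{\mu(1/Q^2)-\mu(1/Q)^2}.
\end{equation}
In each case below, (\ref{eq:mu}) turns this into a fixed rational function of $k$. It takes integer values at infinitely many integers, so {\em it must be a polynomial}.

\begin{lemma}\label{lm:caseA}
If $-1/Q\in S$, then $\nu=\delta_Q$.
\end{lemma}
\begin{proof}
Here $G=\langle Q,-1\rangle$, and $\pm Q^{-j}\in S$ for all $j\geq1$. Let $U_j$ be the span of $e_1$ and the $e_{\pm Q^{-l}}$ with $1\leq l\leq j$. Let $t=Q^{-j}$.

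We first show that $\|\phi_t\|\neq\|\phi_{-t}\|$. By Lemma \ref{lm:finite}, $\phi_{\pm t}$ is the component of $e_{\pm t}$ orthogonal to $U_{j-1}$ in $\ell^2(\hat\pi)$. Let $y=e_{1/Q}$, and let $\chi_0,\chi_1$ be the indicators of the parity classes. In the space of functions $\chi_0F_0(y)+\chi_1F_1(y)$ with $\deg F_r<j$, the subspace $U_{j-1}$ is the hyperplane $F_0(0)=F_1(0)$. Let $\omega$ be its unit normal. Let $P_r$ be the monic orthogonal polynomial of degree $j$ in $y$ for the weights $\chi_r\hat\pi$. Then
\[
\tfrac12\big(\phi_t+(-1)^r\phi_{-t}\big)=\chi_rP_r(y)+\sigma_r\omega.
\]
The zeros of $P_r$ are positive, so $P_r(0)\neq0$ and hence $\sigma_r\neq0$. Thus $\|\phi_t\|^2-\|\phi_{-t}\|^2=4\sigma_0\sigma_1\neq0$.

By Lemma \ref{lm:top} and (\ref{eq:L}), each $U_j$ is $L$-invariant. The two eigenvalues of $L$ on $U_j/U_{j-1}$ satisfy
\[
(\theta-kt-C_1)(\theta+kt-C_2)=(1-t^2)\rho_{-1}(t)\rho_{-1}(-t)
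\]
for constants $C_1,C_2$, so they are $\pm kt+O(1)$. By (\ref{eq:mult}), no other eigenvalue has the same multiplicity as the positive one, which is therefore an integer.

For $j=2,4$ the number $1/t$ is an integer. Then $\theta-kt$ lies in $t\mathbb Z$ and tends to $C_1$, so it equals $C_1$. Hence $\rho_{-1}(t)\rho_{-1}(-t)=0$. If $w_{-1}>0$, this gives $(g_{-1}+1)^2=Q^4=Q^8$. So $w_{-1}=0$.

Put $A=w_Q/(Q-1)$ and $B=w_{-Q}/(Q+1)$, so that $0\leq B<A$. Then $\rho_Q(z)=A(Q+1/z)$ and $\rho_{-Q}(z)=B(Q-1/z)$. Let $K=k/(2Q)$, $p=(1+Q)/2$ and $p'=(1-Q)/2$. Equation (\ref{eq:mu}) gives
\[
\mu(\tfrac1Q)=\frac A{K+A},\quad\mu(-\tfrac1Q)=\frac B{K+B},\quad
\mu(\tfrac1{Q^2})=\frac{pA\mu(\frac1Q)+p'B\mu(-\frac1Q)}{K+pA+p'B}.
\]
By (\ref{eq:m1}),
\[
m(\theta_1)=\frac{K(K+B)(K+pA+p'B)}{p'(B-A)\big((A+B)K+2AB\big)}.
\]
If $B>0$, the root $-2AB/(A+B)$ of the denominator is neither $0$ nor $-B$. Nor is it the third root of the numerator, because
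\[
(pA+p'B)(A+B)-2AB=(A-B)(pA-p'B)>0.
\]
So $B=0$.
\end{proof}

By Lemmas \ref{lm:top} and \ref{lm:caseA}, we always have $w_{-Q}=0$. Put $s=1+g_Q>1$. Then $\hat c_i=Q^i/s$ and $\hat b_i=1-Q^i$. By (\ref{eq:Lhat}), the series $\phi_t$ is finite exactly when some $tQ^j$ with $j\geq0$ equals $1$ or $-1/s$, and then it is an eigenvector. So
\begin{equation}\label{eq:S}
S^*=\{Q^{-j}:j\geq0\}\cup\{-Q^{-j}/s:j\geq0\}.
\end{equation}
In particular $s\leq1/\eps$, and $s^2$ is a power of $Q$.

\begin{lemma}\label{lm:caseB}
Suppose that $\supp\nu=\{Q,x\}$, where $x\in\{-1,-\sqrt Q\}$, and that $x/Q\notin S$. Then $g_x=-Q-1$ and $s=-Q^2/x$.
\end{lemma}
\begin{proof}
By (\ref{eq:atom}) and (\ref{eq:S}), it suffices to show that $\rho_x(1/Q)=0$. Euler's identity gives
\[
\sum_{i\leq0}\frac{\hat\pi_i}{\hat\pi_0}z^i=\sum_{n\geq0}\frac{Q^{-n(n-1)/2}(sz)^{-n}}{\prod_{l=1}^n(1-Q^{-l})}=\prod_{l\geq0}\Big(1+\frac{Q^{-l}}{sz}\Big)=:E(z).
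\]
Hence $\phi_{1/Q}=e_{1/Q}-1-Q/s$, and $\sum_i\hat\pi_i\phi_{1/Q}(i)z^i$ is a constant multiple of $M(z)=(1/z-1)E(z)$. As $x/Q\notin S$, we have $M(x/Q)\neq0$.

Take $z=1/Q$ in (\ref{eq:L}), form the inner product with $u(\theta_1)$, and use (\ref{eq:conv}). This gives
\begin{equation}\label{eq:pair}
\theta_1-\frac kQ+C_0=\Big(1-\frac1Q\Big)\rho_x(1/Q)\,x^D\Big(\frac{M(x/Q)}{M(1/Q)}+o(1)\Big),
\end{equation}
where $C_0=(1-1/Q)(\rho_Q(1/Q)+\rho_x(1/Q))$. Both $C_0$ and $\rho_x(1/Q)$ are rational, as the atoms and the moments of $\nu$ and $g\nu$ are integers.

Let $x=-1$. As $-1/Q\notin S$, Equation (\ref{eq:mult}) shows that $\theta_1$ is an integer. So the limit of the left side of (\ref{eq:pair}) is rational. Here $s$ is a power of $Q$, so $M(-1/Q)/M(1/Q)$ is a non-zero rational multiple of
\[
\prod_{l\geq1}\frac{1-Q^{-l}}{1+Q^{-l}}=1+2\sum_{n\geq1}(-1)^nQ^{-n^2},
\]
by Gauss's identity. This number is irrational, because $Q^{N^2}$ times the tail after $n=N$ is non-zero and tends to zero. So $\rho_{-1}(1/Q)=0$.

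Let $x=-\sqrt Q$. Consider $\nu_\g$ for $t=t'=\theta_1/k$. It has boundedly many atoms. Only the atom $k/\theta_1$ tends to $Q$, and its mass has a positive limit. Let $F$ be the monic polynomial whose roots are the other atoms. By Lemma \ref{lm:moment}, each fixed moment of $\nu_\g$ differs by $O(1/k)$ from that of a signed measure on $\{Q,x\}$. So
\[
\int(X-Q)(X-x)F(X)\,d\nu_\g(X)=O(1/k).
\]
Hence $k/\theta_1=Q+O(1/k)$, and the left side of (\ref{eq:pair}) is bounded. As $|x|>1$, we get $\rho_x(1/Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $Q\leq1$, then i) holds by Section \ref{sec:slow}. Let $Q>1$. Proposition \ref{pr:rigid} gives
\[
c_i=\int[i]_x\,d\nu,\qquad h_i=\int[i]_x(1+g)\,d\nu,\qquad b_i=h_D-h_i.
\]
If $\nu=\delta_Q$, then $\g$ has classical parameters $(D,Q,0,s)$, and ii) holds. Otherwise $-1/Q\notin S$ by Lemma \ref{lm:caseA}, and Lemma \ref{lm:atoms} leaves two possibilities.

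{\em Case 1: $\supp\nu=\{Q,-1\}$.} By Lemma \ref{lm:caseB}, $\rho_Q(z)=A(Q^2+1/z)$ and $\rho_{-1}(z)=B(Q-1/z)$, where $A=w_Q/(Q-1)$ and $B=w_{-1}/2$. Put $K=k/(Q^2+Q)$ and $\lambda=2Q/(Q+1)$. With $\mu_\pm=\mu(\pm Q^{-2})$, Equation (\ref{eq:mu}) reads
\[
\mu(\tfrac1Q)=\frac A{K+A},\quad\mu_-=\frac{B\mu_+}{K+B},\quad
K\mu_+=\lambda A\big(\mu(\tfrac1Q)-\mu_+\big)-(\lambda-1)B(\mu_--\mu_+).
\]
Therefore
\[
m(\theta_1)=\frac{K\big((K+\lambda A)(K+B)-(\lambda-1)BK\big)}{(\lambda-1)A^2(K+2B)}.
\]
This is a polynomial only if $A=2B$, that is, $w_Q=(Q-1)/Q$. Then $c_2=w_Q(Q+1)=Q-1/Q$ is not an integer. So this case does not occur.

{\em Case 2: $\supp\nu=\{q^2,q\}$.} Put $r=-q$, $A=w_Q/(q^2-1)$ and $B=w_q/(1-q)$. Then
\[
c_i=A(q^{2i}-1)-B(q^i-1),\qquad h_i=sA(q^{2i}-1)-(1+g_q)B(q^i-1).
\]
If $1/q\in S$, then $s=r$ by (\ref{eq:S}). These are then classical parameters with $b=q$ and $\alpha=Aq(q-1)^2$, and iii) holds.

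Otherwise Lemma \ref{lm:caseB} gives $s=r^3$ and $1+g_q=-q^2$. So $\rho_Q(z)=A(1/z-q^3)$ and $\rho_q(z)=B(q^2-1/z)$. Put $K=k/(q^2-q^3)$ and $\mu_j=\mu(q^{-j})$. Equation (\ref{eq:mu}) reads
\[
\mu_2=\frac A{K+A},\qquad\mu_3=\frac{B\mu_2}{K+B},\qquad\mu_4=\frac{rA\mu_2-(r-1)B\mu_3}{K+rA-(r-1)B}.
\]
Therefore
\[
m(\theta_1)=\frac{K(K+B)(K+rA-(r-1)B)}{(r-1)A(AK+2AB-B^2)}.
\]
This is a polynomial only if $B\in\{A,2A,rA\}$. If $B=rA$, then $c_1=1$ gives $c_2=(r-1)(r^2-r+1)/(2r-1)$. So $2r-1$ divides $3$, and $r=2$. Hence $B=A$ or $B=2A$. Together with $c_1=1$, these give the two arrays in iv).
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:half}

We use two known classification results.
\begin{enumerate}[(a)]
\item A $Q$-polynomial thick regular near $2D$-gon with $D\geq4$ is a Hamming graph or a dual polar graph \cite{DBV}.
\item A distance-regular graph with classical parameters, $D\geq4$, $b=-2$, $a_1=0$ and $a_2\neq0$ is the Hermitian forms graph over the field of order four. This combines \cite{PW,HPW,IS}; see \cite[Section 5.2]{DKT}.
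\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The listed graphs are non-bipartite and satisfy $\theta_{\min}\leq-k/2$; see \cite[Chapter 9]{BCN}. Conversely, let $\g$ be such a graph with $D$ large. If $k=2$, it is an odd polygon. So let $k\geq3$.

In the representation belonging to $\theta_{\min}$, the vectors of any triangle sum to zero. Two common neighbors of an edge would thus have the same vector, which is impossible by \cite[Proposition 4.4.7]{BCN}. So $a_1\leq1$.

Apply Theorem \ref{thm:main1} with $\eps=1/2$. Case i) gives the folded cube, the Odd graph and $H(D,3)$, and case iv) does not occur. In cases ii) and iii) we have
\[
a_i=[i]_b\big(a_1-\alpha(b+1)[i-1]_b\big),
\]
where either $\alpha=0$ and $a_1=1$, or $b=-2$.

If $a_1=1$, then $a_i=c_i$ for all $i$, so $\g$ is a thick regular near $2D$-gon. By (a) it is a Hamming or dual polar graph with $a_1=1$, that is, $H(D,3)$, $B_D(2)\cong C_D(2)$ or $^2A_{2D-1}(2)$. If $a_1=0$, then $b=-2$ and $a_2=c_2+1\neq0$, and (b) applies.
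\end{proof}

\begin{remark}
\begin{enumerate}[i)]
\item The proof is by compactness and gives no explicit value for $D_0$.
\item For $q=-2$ and $D=2$, the first array in Theorem \ref{thm:main1} iv) is $\{22,20;1,2\}$, that of the Berlekamp--van Lint--Seidel graph. For $D=3$ it is $\{78,76,56;1,2,12\}$, with integral spectrum $78^1\,18^{1560}\,3^{10374}\,(-12)^{4940}$.
\item By Weng \cite{W99}, a graph in Theorem \ref{thm:main1} iii) with $a_1\neq0$ and $c_2>1$ is a Hermitian dual polar graph or a Hermitian forms graph, unless $\alpha=(b-1)/2$ and $\beta=-(1+b^D)/2$.
\end{enumerate}
\end{remark}

\end{document}
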